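# Identification and penalized least squares estimation of the kernel of coagulation processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles merge according to Smoluchowski's equation with an unknown kernel, and only their sizes are observed. We prove that a homogeneous kernel which is singular at small sizes, as the Brownian and free-molecular kernels are, is determined by its self-similar size distribution. The competing kernel may have any degree and need not be smooth: it is enough that both kernels have power expansions at extreme size ratios. We also show that one time-dependent solution determines a non-homogeneous perturbation of the Brownian kernel, and that this fails for the constant kernel. Finally, from $n$ sizes drawn from the self-similar distribution, a penalized least squares estimator recovers a component of Sobolev regularity $s$ at the rate $(\log n)^{-s}$, and the coefficients governing extreme ratios at a polynomial rate.

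## 1. Introduction

Let $f_t(x)$ be the density of particles of size $x>0$ at time $t$, in a population where sizes $x$ and $y$ merge at rate $K(x,y)$. Its evolution is described by Smoluchowski's equation

$$
\partial_t f_t(x)=\frac12\int_0^xK(y,x-y)f_t(y)f_t(x-y)\,dy-f_t(x)\int_0^\infty K(x,y)f_t(y)\,dy. \tag{1}
$$

Individual mergers are rarely observable, so the kernel $K$ has to be inferred from size distributions. When $K$ is homogeneous of degree $\lambda$, measured distributions often settle into the form $f_t(x)=\mu_t^{-2}\varphi(x/\mu_t)$, with $\dot\mu_t=\mu_t^\lambda$. The data then reduce to one function $\varphi$, the self-similar profile. We address two questions: whether such data determine $K$, and how accurately $K$ can be estimated from a sample of sizes.

The direct problem has a long history. Friedlander and Wang [10] studied the profile of the Brownian kernel, and van Dongen and Ernst [16] gave a formal classification of profiles. Existence was proved by Fournier and Laurençot [9] and Escobedo *et al.* [8]. For singular kernels of power type, the behaviour at small sizes was studied in [8] and determined sharply by Cañizo and Mischler [2].

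The recovery of $K$ from $\varphi$ goes back to Muralidhar and Ramkrishna [13] and Wright and Ramkrishna [17]. It was taken up by Connaughton and Jones [5] and by Jones *et al.* [12], who fit two exponents and a function of the size ratio by least squares. The latter authors regard the problem as under-determined and rely on prior expectations about the form of the kernel. Inversion from time-dependent data was developed by Onishi *et al.* [14] and Chakraborty *et al.* [3]. These works are numerical, and we know of no identifiability theorem or convergence rate for these problems. For the fragmentation equation, which is linear, Doumic *et al.* [7] proved identifiability by Mellin transforms. In (1), the gain term is not a Mellin convolution and it may cancel the loss term.

Our approach rests on the fact that a singular kernel depletes small particles very quickly. The relative rate at which particles of a small size $x$ are created is then much smaller than the density $\varphi(x)$ itself. This margin lets us read the loss term for all partners down to a size slightly *below* $x$, and the symmetry of $K$ supplies the remaining ratios. We turn this observation into a proof with the Phragmén–Lindelöf principle, in a way similar to Bennewitz's proof [1] of the local Borg–Marchenko theorem.

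Section 2 gives the assumptions and the properties of profiles. Section 3 contains the identification theorems, and Section 4 the estimator and its risk. Examples are given in Section 5. Proofs are gathered in Section 6, except for two lemmas on analytic functions which are proved in Section 7.

## 2. Framework and assumptions

### 2.1. Model assumptions

**Assumption 1.** *The kernel $K$ is measurable, symmetric and homogeneous of degree $\lambda\in\mathbb R$. For some $\alpha\in\mathbb R$, the function $u^\alpha K(u,1)$ lies between two positive constants on $(0,1]$ and has a limit $k_0$ as $u\to0$.*

With $\beta=\lambda+\alpha$, this gives $K(x,y)\asymp(x\wedge y)^{-\alpha}(x\vee y)^\beta$.

**Assumption 2.** *$\alpha>0$ and $\beta<1$.*

Kernels with $\alpha>0$ form class III of [16]. The next assumption is only used as a convenient sufficient condition.

**Assumption 3.** *For every $N$, $K(u,1)$ is a finite linear combination of real powers of $u$, up to $O(u^N)$ as $u\to0$.*

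### 2.2. Self-similar profiles

As usual, a *profile* of $K$ is a function $\varphi\ge0$ with $0<\int x\varphi(x)\,dx<\infty$ such that, for almost every $x>0$,

$$
x^2\varphi(x)=J_K(x):=\int_0^x\int_{x-y}^\infty yK(y,z)\varphi(y)\varphi(z)\,dz\,dy. \tag{2}
$$

We write $m_p=\int x^p\varphi(x)\,dx$. For a symmetric function $D$, possibly signed, we set

$$
G_D(x)=\frac12\int_0^xD(y,x-y)\varphi(y)\varphi(x-y)\,dy,\qquad A_D(x)=\int_0^\infty D(x,y)\varphi(y)\,dy .
$$

**Proposition 1.** *Under Assumptions 1 and 2, every profile satisfies $m_p<\infty$ for all $p\in\mathbb R$. It has a positive, locally absolutely continuous version, for which*

$$
2\varphi+x\varphi'=\varphi A_K-G_K\quad\text{a.e.}, \tag{3}
$$

$$
\lim_{x\to0}x^\alpha\log\varphi(x)=-\kappa,\qquad \kappa=k_0m_\beta/\alpha . \tag{4}
$$

For $K=x^{-\alpha}y^\beta+x^\beta y^{-\alpha}$, a sharper statement is in [2]. We give a proof because our kernels are only measurable.

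## 3. Identification of the kernel

### 3.1. Identification from the profile

**Theorem 1.** *Let $K$ satisfy Assumptions 1 and 2, and let $\tilde K$ satisfy Assumption 1 with arbitrary exponents $\tilde\lambda,\tilde\alpha$. Suppose that $K$ and $\tilde K$ have a common profile. Then $\tilde\lambda=\lambda$ and $\tilde\alpha=\alpha$. Moreover, $K=\tilde K$ almost everywhere as soon as $K(u,1)-\tilde K(u,1)$*

*(a) does not change sign on some interval $(0,u_0)$, or*

*(b) is $O(u^N)$ as $u\to0$, for every $N$.*

*In particular, $K=\tilde K$ almost everywhere if both kernels satisfy Assumption 3.*

Conditions (a) and (b) concern only the limit of extreme ratios. Elsewhere the kernels are arbitrary measurable functions within the bounds of Assumption 1. We do not need the profile of $K$ to be unique.

If $\varphi$ is a profile of $K$, then $a\varphi(b\,\cdot)$ is a profile of $a^{-1}b^{1+\lambda}K$. Hence the shape of the distribution, in arbitrary units, determines the kernel up to a constant factor.

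Two cases are left open: true kernels with $\alpha\le0$, and differences which change sign infinitely often as $u\to0$ without satisfying (b).

### 3.2. Identification from one time-dependent solution

The same mechanism applies without homogeneity. Let

$$
K_B(x,y)=(x^{1/3}+y^{1/3})(x^{-1/3}+y^{-1/3})
$$

be the Brownian kernel. By a solution of (1) we mean a nonnegative solution of its time-integrated form on $[0,\infty)$ whose moments of all real orders are locally bounded in $t$.

**Theorem 2.** *Let $\Omega\subset(0,\infty)$ be bounded and measurable. Let $K,\tilde K$ be symmetric measurable kernels, bounded below by a positive constant, such that $K-K_B$ and $\tilde K-K_B$ are bounded and vanish outside $\Omega\times\Omega$. If they have a common solution with $f_0>0$ on $\Omega$, then $K=\tilde K$ almost everywhere.*

Thus one experiment determines a function of two variables. The statement is false if $K_B$ is replaced by a constant (see Section 5.2).

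## 4. Estimation of the kernel

### 4.1. The estimator

Let $K$ satisfy Assumptions 1 and 2. We observe independent variables $X_1,\dots,X_n$ whose density $\varphi$ is a profile of $K$. The condition $m_0=1$ only fixes the constant factor in $K$. The degree $\lambda$, which can be read from the growth of $\mu_t$, is taken as known.

Fix $T>0$ and $s>1/2$. Fix also even, locally bounded, measurable functions $h_1,\dots,h_d$ with $h_j(t)\sim e^{a_jt}$ as $t\to+\infty$, where the real numbers $a_j$ are distinct. Let $\mathcal H$ be the Hilbert space of pairs $\vartheta=(\theta,g)$, where $\theta\in\mathbb R^d$ and $g\in H^s(\mathbb R)$ is even and vanishes outside $[-T,T]$. Its norm is given by $\|\vartheta\|_{\mathcal H}^2=|\theta|^2+\|g\|_{H^s}^2$. Set

$$
K_\vartheta(x,y)=(xy)^{\lambda/2}\Big(\sum_{j=1}^d\theta_jh_j+g\Big)\big(\log(y/x)\big).
$$

We assume that $K=K_{\vartheta_0}$ for an unknown $\vartheta_0=(\theta_0,g_0)\in\mathcal H$. The kernel is thus nonparametric for ratios up to $e^T$, and parametric beyond.

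Let $w_z(x,y)=x\wedge z+y\wedge z-(x+y)\wedge z$, which lies in $[0,z]$, and define

$$
R_\vartheta(z)=\tfrac12\,\mathbb E\big[K_\vartheta(X_1,X_2)w_z(X_1,X_2)\big],\qquad S(z)=z\,\mathbb P(X_1>z).
$$

Multiplying (2) by $z/x^2$, integrating over $x>z$ and symmetrizing gives the regression identity $R_{\vartheta_0}=S$. The empirical counterparts of its two sides are

$$
R_{n,\vartheta}(z)=\frac1{2n(n-1)}\sum_{i\ne j}K_\vartheta(X_i,X_j)w_z(X_i,X_j),\qquad S_n(z)=\frac zn\sum_{i=1}^n\mathbf 1_{X_i>z}.
$$

With $\|\cdot\|$ the norm of $L^2((0,\infty),e^{-z}dz)$, the estimator is

$$
\hat\vartheta=(\hat\theta,\hat g)=\arg\min_{\vartheta\in\mathcal H}\Big\{\|R_{n,\vartheta}-S_n\|^2+\frac1n\|\vartheta\|_{\mathcal H}^2\Big\}. \tag{5}
$$

The criterion is continuous, quadratic and strongly convex, so the minimizer exists and is unique. No estimate of the density is required.

### 4.2. Risk of the estimator

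For a function $g$ on $\mathbb R$, write $\mathcal Lg(p)=\int e^{pt}g(t)\,dt$. The risk bound is based on a quantitative form of Theorem 1.

**Proposition 2.** *There exist $C,\varepsilon>0$ such that, whenever $0<\delta<1/2$, $\|\vartheta\|_{\mathcal H}\le1$ and $\|R_\vartheta\|\le\delta$,*

$$
|\theta|+\sup_{|\omega|\le\varepsilon\log(1/\delta)}|\mathcal Lg(i\omega)|\le C\delta^\varepsilon,\qquad \|g\|_{L^2}\le C\big(\log(1/\delta)\big)^{-s}.
$$

**Theorem 3.** *There exist $C,\varepsilon>0$ such that, for all $n\ge2$,*

$$
\mathbb E|\hat\theta-\theta_0|^2\le Cn^{-\varepsilon},\qquad \mathbb E\|\hat g-g_0\|_{L^2}^2\le C(\log n)^{-2s}.
$$

The constants depend on $\varphi$, $\vartheta_0$ and the model. Frequencies up to a multiple of $\log n$ are recovered with polynomial accuracy, and the logarithmic term comes from the higher ones. We do not prove a matching lower bound.

## 5. Examples

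### 5.1. Thermal coagulation

The Brownian kernel satisfies Assumptions 1–3 with $\lambda=0$ and $\alpha=\beta=1/3$. So does the free-molecular kernel $(x^{1/3}+y^{1/3})^2(x^{-1}+y^{-1})^{1/2}$, with $\lambda=1/6$, $\alpha=1/2$ and $\beta=2/3$. The Brownian kernel for aggregates of fractal dimension $d_f>1$, in which $1/3$ is replaced by $1/d_f$, is also covered.

By Theorem 1, no other kernel satisfying Assumptions 1 and 3 shares a profile with any of these. The same holds after multiplication by a sticking efficiency which depends on the size ratio, lies between two positive constants and satisfies Assumption 3. In the notation of Section 4, $K_B$ corresponds to $h_1(t)=2\cosh(t/3)$, $h_2=1$, $\theta=(1,2)$ and $g=0$.

### 5.2. A case of non-identifiability

Take $K=2$ and $f_0=\mathbf 1_{\Omega}$ with $\Omega=(1,2)$. No particle is created in $\Omega$, and $f_t=(1+t)^{-2}$ there. Let $\chi\neq0$ be smooth, symmetric and compactly supported in $\Omega^2$, and put $D=\partial_x\partial_y(\partial_x-\partial_y)^2\chi$. Then $D$ is symmetric and nonzero. Its integrals vanish on all lines $x=\text{const}$ and $x+y=\text{const}$. Hence $f$ also solves (1) with the kernel $2+\varepsilon D$, which is positive for small $\varepsilon$.

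## 6. Proofs

The letters $c,C,\varepsilon$ denote positive constants that may change from line to line.

### 6.1. Proof of Proposition 1

Let $V(x)=\int_0^xy^{1-\alpha}\varphi(y)\,dy$. Restricting $z$ in (2) to a fixed compact interval charged by $\varphi$ gives $J_K(x)\ge cV(x)$ for small $x$. Thus $V$ is finite and

$$
V'=x^{-1-\alpha}J_K\ge cx^{-1-\alpha}V,\qquad\text{so that}\qquad V(x)\le C\exp\big(-(c/\alpha)x^{-\alpha}\big). \tag{6}
$$

Hence $m_p<\infty$ for $p\le1$. For $p>1$, we multiply (2) by $x^{p-2}$ and integrate:

$$
(p-1)m_p=\iint yK(y,z)\big[(y+z)^{p-1}-y^{p-1}\big]\varphi(y)\varphi(z)\,dy\,dz\le C_p\,m_{1-\alpha}\,m_{p-1+\beta}.
$$

Since $\beta<1$, all moments are finite by induction.

We may now write $J_K(x)=\int_0^xy(\varphi A_K-G_K)(y)\,dy$, which gives absolute continuity and (3). In particular $J_K'\le J_KA_K/x$, with $A_K$ locally bounded. Therefore

$$
J_K(x)\ge J_K(x_1)\exp\Big(-\int_x^{x_1}A_K(y)\frac{dy}y\Big),\qquad x<x_1. \tag{7}
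$$

So $\{\varphi>0\}$ is an interval $(0,x_*)$. If $x_*$ were finite, (2) would give $J_K(x_*)>0$. Hence $\varphi>0$ everywhere.

By dominated convergence on $\{y\ge x\}$, and since the region $\{y<x\}$ contributes $O(x^N)$ for every $N$,

$$
x^\alpha A_K(x)\to k_0m_\beta\qquad(x\to0). \tag{8}
$$

With (7), this yields $\liminf x^\alpha\log\varphi(x)\ge-\kappa$.

Conversely, let $k<\kappa$. Restricting (2) to $z>\eta$, with $\eta$ small and fixed, gives $J_K(x)\ge\alpha kV(x)$ for small $x$. As in (6), $V(x)\le Ce^{-kx^{-\alpha}}$. Since $J_K(x)\le\int_0^xy\varphi A_K\,dy\le CV(x)$ for $x\le1$, (4) follows. □

### 6.2. Preliminary bounds

Since $2^{1+\alpha}-1>1$, we can fix constants

$$
\kappa<\kappa_1<\kappa_2<(2^{1+\alpha}-1)\kappa,\qquad b=\alpha^{-1}\log(\kappa_2/\kappa_1)>0 .
$$

**Lemma 1.** *Let $q,N\ge0$. There is a constant $C$ such that, for every $D$ with $|D(x,y)|\le(x^q+x^{-q})(y^q+y^{-q})$,*

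$$
\sup_{y\le x}|G_D(y)|\le Cx^N\varphi(x)\exp(-\kappa_2x^{-\alpha}),\qquad x\le1 .
$$

**Proof.** Choose $k<\kappa$ with $2^{1+\alpha}k>\kappa+\kappa_2$. By (4), $y^{-q}\varphi(y)\le Ce^{-ky^{-\alpha}}$ on $(0,1]$. By convexity, $y^{-\alpha}+(x-y)^{-\alpha}\ge2^{1+\alpha}x^{-\alpha}$. Hence $|G_D(x)|\le C\exp(-2^{1+\alpha}kx^{-\alpha})$. This bound increases with $x$, and we conclude by (4). □

We shall work in logarithmic variables. Set

$$
\psi(\xi)=e^{-(1+\lambda/2)\xi}\varphi(e^{-\xi}),\qquad M=\mathcal L\psi,\qquad E_k(\xi)=\exp(-ke^{\alpha\xi}).
$$

The function $M$ is entire and positive on $\mathbb R$. If $D(x,y)=(xy)^{\lambda/2}h(\log(y/x))$, then

$$
A_D(e^{-\xi})=e^{-\lambda\xi/2}\,(h*\psi)(\xi). \tag{9}
$$

By (4), $\psi(\xi)=\exp(-(\kappa+o(1))e^{\alpha\xi})$ as $\xi\to+\infty$. In particular, $cE_{\kappa_1}\le\psi\le CE_{\kappa/2}$ on $[0,\infty)$. For fixed $k>0$, the substitution $v=ke^{\alpha\xi}$ gives

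$$
\int_0^\infty e^{p\xi}E_k(\xi)\,d\xi\asymp k^{-p/\alpha}\,\Gamma(p/\alpha),\qquad p\ge1. \tag{10}
$$

Consequently, for $p\ge1$,

$$
\frac1{M(p)}\le Ce^{-bp},\qquad \frac1{M(p)}\int_0^\infty e^{p\xi}E_k(\xi)\,d\xi\le C_k\Big(\frac{\kappa_1}k\Big)^{p/\alpha}. \tag{11}
$$

### 6.3. Proof of Theorem 1

The proof uses the following division lemma, in which $M$ may have zeros.

**Lemma 2.** *Let $F,M$ be entire, with $|M(p)|+|F(p)M(p)|\le\exp(C(1+|p|)^{5/4})$ for $\operatorname{Re}p\ge0$, and $|M|\ge c$ on $[0,\infty)$. If $F$ is bounded on $[0,\infty)$ and on the strip $0\le\operatorname{Re}p\le1$, then it is bounded on $\operatorname{Re}p\ge0$.*

*Step 1: the exponents.* Since all moments of $\varphi$ are finite, the derivations of (3) and (8) also apply to $\tilde K$. Thus $D=K-\tilde K$ satisfies $\varphi A_D=G_D$ almost everywhere. By Lemma 1, $A_D(x)=O(x^N)$ for every $N$, outside a null set. Comparing (8) for the two kernels gives $\tilde\alpha=\alpha$.

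Suppose that $\tilde\lambda>\lambda$. Then $\tilde K(y,z)\ge c(y\vee z)^{\tilde\lambda-\lambda}K(y,z)$. As $y\vee z\ge x/2$ in (2), we get $J_{\tilde K}(x)\ge cx^{\tilde\lambda-\lambda}J_K(x)$. For large $x$, this contradicts $J_{\tilde K}=J_K>0$. The case $\tilde\lambda<\lambda$ is symmetric.

Hence $D(x,y)=(xy)^{\lambda/2}h(\log(y/x))$, where $h$ is even and $|h(t)|\le Ce^{a|t|}$ for some $a\ge0$. By (9) and Lemma 1,

$$
|h*\psi|\le CE_{\kappa_2}\quad\text{a.e. on }[0,\infty). \tag{12}
$$

*Step 2: case (a).* Changing the sign of $h$ if necessary, we have $h\ge0$ on $(t_0,\infty)$ for some $t_0>0$. Suppose that $\int_{t_1}^{t_2}h>0$, with $t_0<t_1<t_2$. As $\xi\to\infty$,

$$
\int_{t_0}^\infty h(t)\psi(\xi-t)\,dt\ge\exp\big(-(\kappa e^{-\alpha t_1}+o(1))e^{\alpha\xi}\big),
$$

whereas

$$
\int_{-\infty}^{t_0}|h(t)|\psi(\xi-t)\,dt\le\exp\big(-(\kappa e^{-\alpha t_0}+o(1))e^{\alpha\xi}\big).
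$$

The first integral dominates both the second one and $E_{\kappa_2}(\xi)$, which contradicts (12). So $h=0$ almost everywhere outside $[-t_0,t_0]$.

*Step 3: conclusion.* In both cases (a) and (b), we now have $\int e^{N|t|}|h(t)|\,dt<\infty$ for all $N$. Thus $F=\mathcal Lh$ is entire, even and bounded on vertical strips, and $FM=\mathcal L(h*\psi)$. Since $h*\psi$ is integrable, (12) gives

$$
|F(p)M(p)|\le C+C\int_0^\infty e^{\xi\operatorname{Re}p}E_{\kappa_2}(\xi)\,d\xi,\qquad\operatorname{Re}p\ge0 .
$$

The same bound holds for $M$, with $E_{\kappa/2}$ in place of $E_{\kappa_2}$. By (10), the growth condition of Lemma 2 is satisfied. By (11), $M$ is bounded below on $[0,\infty)$, and $|F(p)|\le Ce^{-bp}$ for real $p\ge1$.

So $F$ is bounded on the right half-plane. Being even, it is bounded on $\mathbb C$, hence constant, hence zero. Therefore $h=0$ almost everywhere.

Finally, under Assumption 3, $D(u,1)$ either satisfies (b) or is equivalent to a nonzero multiple of a power of $u$, in which case (a) holds. □

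### 6.4. Proof of Theorem 2

We may assume that $\Omega$ has positive measure. In this proof, $m_p(t)$ denotes the moments of $f_t$, and $\Omega\subset(0,Y_0]$.

*Step 1: moments.* We have $K\asymp K_B$, and $m_1$ is constant. Equation (1) and Hölder's inequality give

$$
m_0'\le-c\,(m_0^2+m_{1/3}m_{-1/3}),\qquad m_2'\le Cm_{4/3}m_{2/3}\le C(m_0m_2)^{1/3}.
$$

Hence $m_0\le C/(1+t)$ and $m_2\le C(1+t)$. It follows that $m_{1/3}\ge m_1^{5/3}m_2^{-2/3}\ge c(1+t)^{-2/3}$. Define

$$
\tau(t)=\int_0^tm_{1/3},\qquad\sigma(t)=\int_0^tm_{-1/3},\qquad\rho(t)=2\int_0^tm_0 .
$$

Then $1+\tau\ge c(1+t)^{1/3}$ and $e^{\rho}\le C(1+\tau)^C$. Moreover, $\sigma(\infty)\le C\int_0^\infty(1+t)^{2/3}(-m_0')\,dt<\infty$.

Let $\nu(t)=\int_0^{Y_0}x^{-1/3}f_t(x)\,dx$. The function $x^{-1/3}\mathbf 1_{x\le Y_0}$ is nonincreasing, so every merger contributes a nonpositive term to $\nu'$. Keeping only the pairs $x\le Y_0<y$, we get $\nu'\le-(Y_0^{-1/3}m_{1/3}-m_0)\nu$. Therefore

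$$
\int_t^\infty\nu\le Ce^{-\varepsilon\tau(t)}. \tag{13}
$$

*Step 2: the solution at bounded sizes.* The integrated loss rate for $K$ is

$$
\Lambda_t(x)=\tau x^{-1/3}+\sigma x^{1/3}+\rho+r_t(x),\qquad r_t(x)=\int_0^t\!\!\int(K-K_B)(x,y)f_{t'}(y)\,dy\,dt' .
$$

By (13), $r_t$ converges uniformly to a bounded function $r_\infty$, at rate $e^{-\varepsilon\tau}$.

Put $v_t=e^{\Lambda_t}f_t$. For $y<x\le Y_0$, we have $\Lambda_t(x)-\Lambda_t(x-y)\le C$. Hence

$$
0\le\partial_tv_t(x)\le C\int_0^{x/2}y^{-1/3}f_t(y)\,v_t(x-y)\,dy .
$$

The upper bound also holds for $e^{\Lambda_t\wedge N}f_t$, uniformly in $N$. Gronwall's lemma, (13) and monotone convergence then give $\int_0^{Y_0}v_t\le C$. So $v_t$ increases from $f_0$ to a limit $v_\infty$, and $\int_0^{Y_0}(v_\infty-v_t)\le Ce^{-\varepsilon\tau}$.

*Step 3: reduction of the support.* Suppose that $D=K-\tilde K$ is not zero almost everywhere. Let $Y>0$ be minimal such that $D=0$ almost everywhere outside $(0,Y]^2$, and put $\zeta=Y^{-1/3}$. For all $t$ and almost all $x$,

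$$
f_t(x)\int D(x,y)f_t(y)\,dy=\frac12\int_0^xD(y,x-y)f_t(y)f_t(x-y)\,dy .
$$

For $x\le Y$, convexity gives $\Lambda_t(x)-\Lambda_t(y)-\Lambda_t(x-y)\le C-(2^{4/3}-1)\zeta\tau$, and $2^{4/3}-1>3/2$. We multiply the identity by $e^{\Lambda_t(x)}$, use $v_t\ge f_0$ and integrate:

$$
\int_0^Yf_0(x)\Big|\int D(x,y)f_t(y)\,dy\Big|\,dx\le Ce^{-3\zeta\tau/2}. \tag{14}
$$

For an interval $I$, define the integrable function

$$
q(y)=v_\infty(y)\,e^{-\sigma(\infty)y^{1/3}-r_\infty(y)}\int_If_0(x)D(x,y)\,dx,\qquad 0<y\le Y,
$$

and let $L(\tau)=\int_0^Yq(y)e^{-\tau y^{-1/3}}dy$. Put $\eta=\sigma(\infty)-\sigma(t)$, which decreases to $0$. Step 2 and (14) give

$$
\Big|\int_0^Yq(y)\,e^{-\tau y^{-1/3}}e^{\eta y^{1/3}}dy\Big|\le Ce^{-(\zeta+\varepsilon)\tau},
$$

with $\varepsilon$ independent of $I$. Now

$$
e^{\eta y^{1/3}}=1+\int_0^\infty e^{-uy^{-1/3}}j_\eta(u)\,du,\qquad j_\eta(u)=\sum_{k\ge1}\frac{\eta^ku^{k-1}}{k!\,(k-1)!}.
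$$

Hence $|L(\tau)|\le Ce^{-(\zeta+\varepsilon)\tau}+\int_0^\infty|L(\tau+u)|j_\eta(u)\,du$. As $t$ varies, $\tau$ takes all positive values. The finite quantity $U(\tau)=\sup_{\tau'\ge\tau}e^{\zeta\tau'}|L(\tau')|$ therefore satisfies

$$
U(\tau)\le Ce^{-\varepsilon\tau}+(e^{\eta/\zeta}-1)U(\tau).
$$

For large $\tau$ the last term is absorbed, so $L(\tau)=O(e^{-(\zeta+\varepsilon)\tau})$.

It is classical that an integrable function on $(0,\infty)$ whose Laplace transform is $O(e^{-a\tau})$ as $\tau\to+\infty$ vanishes almost everywhere on $(0,a)$; see [6]. In the variable $y^{-1/3}$, this gives $q(y)=0$ for almost all $y>(\zeta+\varepsilon)^{-3}$. Let $I$ range over intervals with rational endpoints, and recall that $v_\infty\ge f_0>0$ on $\Omega$. We find $D(x,y)=0$ for almost all $(x,y)$ with $y>(\zeta+\varepsilon)^{-3}$. Since $D$ is symmetric, this contradicts the minimality of $Y$. □

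### 6.5. Proof of Proposition 2

We need a finite version of the argument of Section 6.3.

**Lemma 3.** *Given $b,T>0$, there exists $\varepsilon>0$ with the following property. If $F$ is entire, $|F|\le e^{TP}$ on the disc $|p|\le P$, and $|F(p)|\le e^{-b|p|}$ on $[-P,P]$, then $|F|\le e^{-\varepsilon P}$ on the disc $|p|\le\varepsilon P$.*

We may assume that $\delta$ is small. Write $D=K_\vartheta$ and $h=\sum\theta_jh_j+g$. Since $s>1/2$, we have $|h(t)|\le Ce^{a|t|}$ for some $a\ge0$. All constants below are uniform over $\|\vartheta\|_{\mathcal H}\le1$.

*Step 1: a pointwise bound.* We have $R_\vartheta(z)=\int(x\wedge z)(\varphi A_D-G_D)(x)\,dx$, so $R_\vartheta''=G_D-\varphi A_D$.

By (3), $|\varphi'|$ has finite moments of all orders, and $\varphi'(x)=O(x^N)$ at $0$ for all $N$. Hence $h*\psi$ and $h*\psi'$ are $O(e^{a|\xi|})$. By (9), $\varphi A_D$ is Lipschitz on $(0,1]$ and tends to $0$ at $0$.

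Average the identity for $R_\vartheta''$ against a smooth mollifier supported in $(x-\eta,x)$, and integrate by parts twice. For $\eta<x\le1$, this gives

$$
|\varphi A_D|(x)\le C\eta+\sup_{y\le x}|G_D(y)|+C\delta\eta^{-5/2}.
$$

For $x\le\eta$ the first term alone is an upper bound. Taking $\eta=\delta^{2/7}$ and using Lemma 1, we get $|h*\psi|\le CE_{\kappa_2}+C\delta^{2/7}/E_{2\kappa}$ on $[0,\infty)$. Set

$$
\ell=\frac{2\log(1/\delta)}{7(\kappa_2+2\kappa)},\qquad\xi_\delta=\frac{\log\ell}\alpha .
$$

Then

$$
|h*\psi|\le CE_{\kappa_2}\quad\text{on }[0,\xi_\delta]. \tag{15}
$$

*Step 2: the parametric part.* As $g$ is bounded and supported in $[-T,T]$, we have $|g*\psi|\le CE_c$ on $[0,\infty)$. With (15), this gives $|\sum\theta_j\,h_j*\psi|\le Ce^{-c\ell}$ on $[\xi_\delta-1,\xi_\delta]$. By dominated convergence, as $\delta\to0$,

$$
e^{-a_j\xi_\delta}(h_j*\psi)(\xi_\delta-t)\to M(-a_j)e^{-a_jt},
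$$

uniformly in $t\in[0,1]$. The limits are linearly independent, so $|\theta_j|e^{a_j\xi_\delta}\le Ce^{-c\ell}$ for every $j$. Since $e^{\xi_\delta}$ is a power of $\ell$, we obtain

$$
|\theta|+\sup_{[0,\xi_\delta]}\Big|\sum_j\theta_j\,h_j*\psi\Big|\le Ce^{-c\ell}. \tag{16}
$$

*Step 3: the nonparametric part.* Use (15) and (16) for $\xi\le\xi_\delta$, and $|g*\psi|\le CE_c$ for $\xi\ge\xi_\delta$. For a small constant $k>0$, this gives

$$
|g*\psi|\le CE_{\kappa_2}+Ce^{-k\ell}E_k\quad\text{on }[0,\infty).
$$

Now $\mathcal Lg\cdot M=\mathcal L(g*\psi)$ and $\|g*\psi\|_{L^1}\le C$. By (11),

$$
|\mathcal Lg(p)|\le Ce^{-bp}+Ce^{-k\ell}(\kappa_1/k)^{p/\alpha},\qquad p\ge1 .
$$

The function $\mathcal Lg$ is even and satisfies $|\mathcal Lg(p)|\le Ce^{T|p|}$ on $\mathbb C$. Hence $|\mathcal Lg(p)|\le Ce^{-b|p|}$ on $[-P,P]$, where $P=c\ell$ with $c$ small enough.

Lemma 3 applied to $\mathcal Lg/C$, together with (16), proves the first assertion. The second follows from Plancherel's formula, because the frequencies $|\omega|>\varepsilon\log(1/\delta)$ contribute at most $C(\log(1/\delta))^{-2s}$ to $\|g\|_{L^2}^2$. □

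### 6.6. Proof of Theorem 3

Regard $R$ and $R_n$ as linear operators from $\mathcal H$ to $L^2(e^{-z}dz)$, and put

$$
Z=\sqrt n\,\big(\|R_n-R\|_{\rm HS}+\|S_n-S\|\big),
$$

where HS denotes the Hilbert–Schmidt norm. The operator $R_n$ is a U-statistic with mean $R$. Its terms have rank one and norm at most $C(X_i^q+X_i^{-q})(X_j^q+X_j^{-q})$ for some $q$. By Proposition 1, these norms have finite moments of all orders.

By Hoeffding's representation [11], $R_n$ is an average of means of $\lfloor n/2\rfloor$ independent terms. In a Hilbert space, the centred mean of $m$ independent copies of a variable with finite fourth moment has fourth moment $O(m^{-2})$. The same bound applies to $S_n$. Hence $\mathbb EZ^4\le C$.

Comparing $\hat\vartheta$ with $\vartheta_0$ in (5), and using $R_{\vartheta_0}=S$, we get

$$
\sqrt n\,\|R_{n,\hat\vartheta}-S_n\|+\|\hat\vartheta\|_{\mathcal H}\le C(1+Z).
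$$

By the triangle inequality, there is a constant $C_1$ such that

$$
\|\hat\vartheta-\vartheta_0\|_{\mathcal H}\le C_1(1+Z),\qquad\|R_{\hat\vartheta-\vartheta_0}\|\le C_1(1+Z)^2n^{-1/2}.
$$

The first inequality settles bounded $n$. For large $n$, on the event $\{Z\le n^{1/4}\}$, we apply Proposition 2 to $(\hat\vartheta-\vartheta_0)/(C_1(1+Z))$ with $\delta=2n^{-1/4}$. This gives

$$
|\hat\theta-\theta_0|\le C(1+Z)n^{-\varepsilon},\qquad\|\hat g-g_0\|_{L^2}\le C(1+Z)(\log n)^{-s}.
$$

The complementary event contributes at most $C\,\mathbb E[(1+Z)^2\mathbf 1_{Z>n^{1/4}}]\le Cn^{-1/2}$ to either risk. □

## 7. Proofs of Lemmas 2 and 3

We use the Phragmén–Lindelöf principle in the following form ([15], Section 5.6). Let a function be analytic in a sector of opening $\pi/\gamma$ and continuous on its closure. If it is $O(\exp(C|p|^{\gamma'}))$ with $\gamma'<\gamma$, then its modulus is bounded by its supremum on the two sides.

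**Proof of Lemma 2.** Let $p=|p|e^{i\phi}$ with $\operatorname{Re}p\ge1$, and put $r=|p|/\cos\phi$. The circle of centre $r$ and radius $r$ lies in the closed right half-plane. On this circle, the mean of $\log|M|$ is at least $\log|M(r)|\ge-C$, and $\log^+|M|\le Cr^{5/4}$. So the mean of $\log^-|M|$ is at most $Cr^{5/4}$. The same then holds for $\log^+|F|$, which is bounded by $\log^+|FM|+\log^-|M|$.

Since $|p-r|^2=r^2-|p|^2$, the Poisson kernel of the disc at $p$ is at most $4r^2/|p|^2=4/\cos^2\phi$. By subharmonicity,

$$
\log|F(p)|\le C|p|^{5/4}(\cos\phi)^{-13/4}\le C|p|^{9/2}. \tag{17}
$$

In the first quadrant, set $F_\epsilon(p)=F(p)\exp\big(-\epsilon(e^{-i\pi/4}p)^{3/2}\big)$. The second factor has modulus at most $\exp(-\epsilon\cos(3\pi/8)|p|^{3/2})$. By the first bound in (17), $F_\epsilon$ is bounded for $0\le\phi\le\pi/3$. It is also bounded on the imaginary axis. The sector $\pi/3\le\phi\le\pi/2$ has opening $\pi/6$, and $9/2<6$, so $F_\epsilon$ is bounded there too.

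Applying the principle to the whole quadrant, we see that $|F_\epsilon|$ is at most the supremum of $|F|$ on the two half-axes. We let $\epsilon\to0$, and treat the fourth quadrant in the same way. □

**Proof of Lemma 3.** Write $p=x+iy=re^{i\phi}$ in the upper half-disc of radius $P$. Consider the harmonic functions

$$
v(p)=\frac{2b}\pi\operatorname{Im}\Big(p\log\frac p{iP}\Big)=-\frac{2b}\pi\Big(y\log\frac Pr+|x|\,\big|\phi-\tfrac\pi2\big|\Big),\qquad
H(p)=\frac2\pi\arg\frac{P+p}{P-p}.
$$

On the diameter, $v=-b|x|$ and $H=0$. On the arc, $v\ge-bP$ and $H=1$. Both functions are bounded, so the maximum principle gives $\log|F|\le v+(T+b)PH$.

For $r\le P/2$, we have $H=(2/\pi)\arctan\big(2Py/(P^2-r^2)\big)\le2y/P$. Define $\eta<1/2$ by $(2b/\pi)\log(1/\eta)=2T+3b$. On the half-circle $r=\eta P$,

$$
\log|F(p)|\le-by-\frac{2b}\pi|x|\,\big|\phi-\tfrac\pi2\big|\le-\frac{2b}\pi\,r\,(\sin^2\phi+\cos^2\phi)=-\frac{2b\eta}\pi P .
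$$

The same bound holds on the lower half-circle, hence on the whole disc $|p|\le\eta P$. We take $\varepsilon=\eta\min(1,2b/\pi)$. □
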